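\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\mathrm{dist}}

\title{A dimension jump in inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $n\times m$ real matrix $A$, let $\Bad^\ep(A)$ be the set of targets $x$ with
\[
L(A,x):=\liminf_{|q|\to\infty}|q|^{m/n}\,\|Aq-x\|\ge\ep .
\]
We describe these sets for almost every $A$ and all $\ep$ at once. They are empty precisely when $\ep$ exceeds the best constant $\kappa$ in Khintchine's inhomogeneous theorem, which is Davenport's constant if $m=n=1$. On $(0,\kappa]$ their Hausdorff and packing dimensions are equal to a strictly decreasing function of $\ep$ that does not depend on $A$. This function is still positive at $\ep=\kappa$. The level set $\{x:L(A,x)=\ep\}$ has the same dimension, so the inhomogeneous spectrum of almost every matrix is the interval $[0,\kappa]$.
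\end{abstract}

\maketitle

\section{Introduction and results}

Khintchine \cite{Kh26} discovered that there is an absolute constant $\ep>0$ such that, for every real number $\alpha$, the set
\[
\Bad^\ep(\alpha):=\{x\in[0,1]:L(\alpha,x)\ge\ep\},\qquad
L(\alpha,x):=\liminf_{|q|\to\infty}|q|\cdot\|q\alpha-x\|,
\]
is non-empty. Here $\|\cdot\|$ is the distance to the nearest integer. By a theorem of Minkowski, the set is empty for almost every $\alpha$ once $\ep>1/4$.

The size of $\Bad^\ep(\alpha)$ has mostly been studied for small $\ep$. Its Hausdorff dimension tends to $1$ as $\ep\to0$ \cite{BHKV}. Lim, de Saxc\'e and Shapira \cite{LSS} proved that the dimension stays below $1$ for almost every $\alpha$, and Bugeaud, Kim, Lim and Rams \cite{BKLR} showed that the exceptional numbers are exactly those which are singular on average. We consider the whole range of $\ep$, and in particular the way in which the set disappears.

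\subsection{Real numbers}

The inhomogeneous minimum of a real indefinite binary quadratic form $f$ is $M(f)=\sup_{x\in\R^2}\inf_{z\in\Z^2}|f(x+z)|$. \emph{Davenport's constant} $\kappa$ is the infimum of $M(f)$ over the forms of discriminant $1$. Davenport \cite{Dav} proved that $\kappa\ge1/128$, Ennola \cite{Enn} improved this to $1/(16+6\sqrt6)$, and examples of Pitman \cite{Pit} give $\kappa\le1/12$. See \cite{Pin,PP} for related bounds.

\begin{thm}\label{thm:numbers}
There is a strictly decreasing function $h:(0,\kappa]\to(0,1)$ such that almost every real number $\alpha$ has the following properties.
\begin{enumerate}
\item[(i)] The set of values of $x\mapsto L(\alpha,x)$ is the interval $[0,\kappa]$.
\item[(ii)] For every $\ep$ in $(0,\kappa]$, both $\Bad^\ep(\alpha)$ and $\{x:L(\alpha,x)=\ep\}$ have Hausdorff dimension $h(\ep)$.
\end{enumerate}
In particular, the targets at which $L(\alpha,\cdot)$ attains its maximum form a set of positive Hausdorff dimension.
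\end{thm}

The homogeneous picture is very different. The set of values of $\liminf q\|q\alpha\|$ has gaps, its maximum $1/\sqrt5$ is isolated and is attained at countably many numbers only, and the corresponding dimension function decreases continuously to $0$ by a theorem of Moreira \cite{Mor}. The earlier results closest to (i) are those of Cusick, Moran and Pollington \cite{CuMP} and of Crisp, Moran and Pollington \cite{CrMP} on inhomogeneous Hall's rays, which produce an interval of values near $0$. Here the interval is the entire spectrum.

\subsection{Real matrices}

Fix positive integers $m,n$. Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to $\Z^n$. For an $n\times m$ real matrix $A$ and $x\in\R^n$, put
\[
L(A,x):=\liminf_{q\in\Z^m,\ |q|\to\infty}|q|^{m/n}\,\|Aq-x\|,\qquad
\Bad^\ep(A):=\{x\in[0,1]^n:L(A,x)\ge\ep\}.
\]
Khintchine's theorem extends to matrices \cite[Chapter V, Theorem X]{Cas}, and it implies that
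\begin{equation}\label{eq:kappa}
\kappa=\kappa_{m,n}:=\inf_A\,\sup_x\,L(A,x)>0 .
\end{equation}
For $m=n=1$ this is Davenport's constant; see Lemma~\ref{lem:threshold}.

Kim, Kim and Lim \cite{KKL} extended the characterization of \cite{BKLR} to matrices, and proved that $\dim_H\Bad^\ep(A)\le n-c(A)\ep/\log(1/\ep)$ when $A$ is not singular on average. The complementary theory of well approximable targets is developed in \cite{KN}. Our main result contains Theorem~\ref{thm:numbers}.

\begin{thm}\label{thm:main}
There is a strictly decreasing, left-continuous function $h:(0,\kappa]\to(0,n)$, depending only on $m$ and $n$, such that almost every $n\times m$ matrix $A$ has the following properties.
\begin{enumerate}
\item[(i)] The set of values of $x\mapsto L(A,x)$ is the interval $[0,\kappa]$.
\item[(ii)] For every $\ep$ in $(0,\kappa]$,
\[
\dim_H\{x:L(A,x)=\ep\}=\dim_H\Bad^\ep(A)=\dim_P\Bad^\ep(A)=h(\ep).
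\]
\end{enumerate}
In particular, $\Bad^\kappa(A)$ has positive Hausdorff dimension, whereas $\Bad^\ep(A)$ is empty for every $\ep>\kappa$.
\end{thm}

We work in the space of grids, as in \cite{Kle,LSS,KKL}. The function $h$ is an entropy, defined in Section~2, where we also prove the upper bounds. That $\kappa$ is the threshold for almost every $A$ follows from a familiar semicontinuity argument (compare \cite{Sha}). The difficulty lies in the lower bounds, because they must hold up to a constant whose value is unknown. In Section~3 we construct excursions into the cusp during which any two badly approximable orbits can be joined with an arbitrarily small loss. This rests on the transference idea of \cite{Cas,BHKV,BKLR}, that a short dual vector keeps most grids away from the origin. Section~4 deduces the dimension formula and the strict monotonicity.

Section~5 proves that $h(\kappa)>0$. If $h(\kappa)$ were zero, there would be so few critical orbits that, over a typical lattice, none of them could come exponentially close to the forbidden region. There would then be room to modify them, with no loss at all, during a positive proportion of the excursions, and this would create positive entropy.

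We do not determine $\kappa$, and our proof gives no numerical lower bound for $h(\kappa)$. We also do not know whether $h$ is continuous on $(0,\kappa)$.

\section{Grids and their entropy}

\subsection{The threshold}

Put $d=m+n$ and $r=n/m$. We write the points of $\R^d$ as $v=(u,s)$ with $u\in\R^n$ and $s\in\R^m$, and we set
\[
\pi_+v=(u,0),\qquad \pi_-v=(0,s),\qquad F(v)=|u|\,|s|^{1/r},\qquad g_tv=(e^tu,e^{-rt}s).
\]
Let $X$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. Every $g_t$ with $t\ne0$ is ergodic on $X$. Let $P^-$ and $P^+$ be the stabilizers in $\SL_d(\R)$ of $0\times\R^m$ and of $\R^n\times0$, and let $U^-$ and $U^+$ be their unipotent radicals. Conjugation by $g_t$ scales $U^\pm$ by the factor $e^{\pm(1+r)t}$.

A \emph{grid over} $\La\in X$ is a translate of $\La$. The grids over $\La$ form the torus $\R^d/\La$, which carries the quotient distance $\dist$ and its Haar probability measure. For a grid $y$ and an interval $I$, put
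\[
\Phi(y)=\min\Bigl\{1,\ \min_{(u,s)\in y}\max(|u|,|s|^{1/r})^2\Bigr\},\qquad
\Phi_I(y)=\inf_{t\in I}\Phi(g_ty).
\]
We call $y$ \emph{$\ep$-safe on $I$} if $\Phi_I(y)\ge\ep$. Note that $\Phi_\R(y)=\min\{1,\inf_yF\}$. A small translation, or a linear map close to the identity, changes $\Phi$ by a uniformly small amount. For each $c>0$ we have, more precisely,
\begin{equation}\label{eq:lip}
\Phi(y+\xi)\ge\Phi(y)-O_c(|\xi|)\qquad\text{if }\Phi(y)\ge c .
\end{equation}

Let $\La_A=\{(Aq-p,q):p\in\Z^n,\ q\in\Z^m\}$. For $y=\La_A-(x,s)$, with any $s\in\R^m$, we have
\begin{equation}\label{eq:dani}
\min\{1,L(A,x)\}\ge\liminf_{t\to\infty}\Phi(g_ty),\quad\text{with equality if }x\notin A\Z^m+\Z^n .
\end{equation}
Indeed, we may take $s=0$, since $g_t$ contracts $0\times\R^m$. A point $v=(u,q)$ of $y$ with $F(v)<1$ and $q$ large forces $\Phi_{[t,\infty)}(y)\le F(v)$ for a large $t$. Conversely, if $\Phi(g_ty)<1$ for a large $t$, then $y$ has a point $v=(u,q)$ with $|u|<e^{-t}$ and $F(v)\le\Phi(g_ty)$, and $q$ is large when $x\notin A\Z^m+\Z^n$. The exceptional targets are harmless: for almost every $A$ they satisfy $L(A,x)=L(A,0)=0$.

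We pass from almost every lattice to almost every matrix in the usual way. If $X'\subset X$ has full measure, then by Fubini's theorem, for almost every $A$, there are $b\in P^-$ arbitrarily close to the identity with $b\La_A\in X'$. The matrices $g_tbg_{-t}$ remain close to the identity for $t\ge0$. By the ergodic theorem, almost every $A$ therefore has the following property:
\begin{equation}\label{eq:visits}
\text{$(g_t\La_A)_{t\ge0}$ visits each non-empty open set at times whose gaps are $o(t)$.}
\end{equation}

\begin{lem}\label{lem:threshold}
We have $\kappa=\inf_{\La\in X}\max_{y\in\R^d/\La}\Phi_\R(y)<1$. For almost every $A$ we have $L(A,x)\le\kappa$ for all $x$.
\end{lem}

\begin{proof}
The maximum exists because $\Phi_\R$ is upper semicontinuous. Call the infimum $\kappa'$. The lattice $\Z^d$ shows that $\kappa'<1$. By \eqref{eq:dani}, every $A$ has a target with $L(A,x)\ge\kappa'$.

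Let $\kappa'<\ep<1$. Some lattice has no grid that is $\ep$-safe on $\R$. By compactness, there are $T>0$ and a neighbourhood of this lattice over which no grid is $\ep$-safe on $[-T,T]$. By \eqref{eq:dani} and \eqref{eq:visits}, almost every $A$ satisfies $L(A,x)\le\ep$ for all $x$. Both assertions follow.
\end{proof}

\subsection{The function $h$}

Let $D_T=\{(u,s):|u|<e^{-T},\ |s|<1\}$. For $0<\ep\le\kappa$, let $N_\ep(\La,T)\ge1$ be the least number of translates of $D_T$ in $\R^d/\La$ that cover the grids which are $\ep$-safe on $[0,T]$. If $y$ and $y'$ lie in the same translate, then
\begin{equation}\label{eq:samebox}
\dist(g_ty,g_ty')\le2\max(e^{-rt},e^{t-T}).
\end{equation}
The function $\nu(\La)=\#(\La\cap4D_0)$ is integrable by Siegel's formula, so $\log\nu(g_t\La)=o(|t|)$ for almost every $\La$. A volume argument gives $N_\ep(\La,T)\ll e^{nT}\nu(\La)$. In $\R^d/\La$, a translate of $D_T$ meets a translate of $g_{-T}D_S$ in at most $\nu(g_T\La)$ boxes, each contained in a translate of $D_{T+S}$. Hence
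\begin{equation}\label{eq:sub}
N_\ep(\La,T+S)\le N_\ep(\La,T)\,\nu(g_T\La)\,N_\ep(g_T\La,S).
\end{equation}
Kingman's theorem, applied to $\log(\nu N_\ep)$, gives a non-increasing function $H$ such that
\[
H(\ep)=\lim_{T\to\infty}\frac1T\log N_\ep(\La,T)\quad\text{for almost every }\La .
\]
Cutting a time interval into blocks of a large fixed length, and using \eqref{eq:sub} and Birkhoff's theorem, we also obtain, for almost every $\La$,
\begin{equation}\label{eq:windows}
\sup_{-T\le t\le t'\le0}\log N_\ep(g_t\La,t'-t)\le(H(\ep)+o(1))\,T\qquad(T\to\infty).
\end{equation}
We define the left-continuous function
\[
h(\ep):=\lim_{\ep'\uparrow\ep}H(\ep')\ge H(\ep).
\]

If $b\in P^-$ is close to the identity, then $b^{\pm1}D_T\subset2D_T$ for all $T\ge0$, and $b$ changes $\Phi_{[0,T]}$ by a uniformly small amount. We compare with rational thresholds on either side of $\ep$. It follows that almost every $A$ satisfies $\log\nu(g_t\La_A)=o(t)$ and
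\begin{equation}\label{eq:growth}
\lim_{T\to\infty}\frac1T\log N_\ep(g_k\La_A,T)=H(\ep)
\end{equation}
for all integers $k\ge0$ and all continuity points $\ep<\kappa$ of $H$. We call $A$ \emph{typical} if it has these two properties, satisfies \eqref{eq:visits}, and has $L(A,0)=0$.

\begin{lem}\label{lem:upper}
If $A$ is typical and $0<\ep\le\kappa$, then $\dim_P\Bad^\ep(A)\le h(\ep)$.
\end{lem}

\begin{proof}
Let $\ep'<\ep$ be a continuity point of $H$. By \eqref{eq:dani}, $\Bad^\ep(A)$ is contained in the union over $k$ of the sets of $x\in[0,1]^n$ for which $\La_A-(x,0)$ is $\ep'$-safe on $[k,\infty)$. Each of these sets is covered by $O_{A,k}(N_{\ep'}(g_k\La_A,T))$ cubes of side $e^{-T}$, so its upper box dimension is at most $H(\ep')$.
\end{proof}

\section{Joining orbits in the cusp}

\subsection{Shadowing}

Let $y_0,y_1,\dots$ be grids over one lattice, and let $\tau_1<\tau_2<\cdots$ be times with gaps at least $1$. Suppose that $g_{\tau_i}y_i=g_{\tau_i}y_{i-1}+\xi_i$ with bounded $\xi_i$. Then the grid $y=y_0+\sum_lg_{-\tau_l}\pi_+\xi_l$ satisfies
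\begin{equation}\label{eq:shadow}
g_ty=g_ty_i+\sum_{l>i}e^{t-\tau_l}\pi_+\xi_l-\sum_{l\le i}e^{-r(t-\tau_l)}\pi_-\xi_l .
\end{equation}
So its orbit follows that of $y_i$ on $[\tau_i,\tau_{i+1}]$.

We single out a special case. Suppose that $y'=y+\xi$ and $g_Ty'=g_Ty+\xi'$ for two grids over $\La$. Then $\xi-g_{-T}\xi'\in\La$, and the vector $\omega=\pi_+(\xi-g_{-T}\xi')$ satisfies
\begin{equation}\label{eq:homoclinic}
\begin{split}
g_t(y+\omega)&=g_ty+e^t\omega\\
&=g_ty'-e^{-rt}\pi_-\xi-e^{t-T}\pi_+\xi'\\
&=g_ty-e^{-rt}\pi_-\xi+e^{-r(t-T)}\pi_-\xi' .
\end{split}
\end{equation}
Thus adding $\omega$ replaces the orbit of $y$ by that of $y'$ on $[0,T]$, and has an exponentially decaying effect elsewhere.

\subsection{Bridges}

We call a lattice \emph{split} if it meets both $\R^n\times0$ and $0\times\R^m$ in lattices.

\begin{lem}\label{lem:split}
Suppose that $\La\cap(0\times\R^m)$ has rank $m$. Then $\Phi_{[t_0,\infty)}$ is continuous on $\R^d/\La$ for every $t_0$. On the set where it is positive, we have $\Phi(g_ty)=1$ for all large $t$, locally uniformly in $y$. The same holds with time reversed if $\La\cap(\R^n\times0)$ has rank $n$.
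\end{lem}

\begin{proof}
The $u$-coordinates of the points of $y$ form a translate of a lattice in $\R^n$. If this translate contains $0$, then $\Phi_{[t_0,\infty)}(y)=0$, and upper semicontinuity gives continuity at $y$. Otherwise the $u$-coordinates are bounded away from $0$ for all grids near $y$, and the assertions are clear.
\end{proof}

\begin{defn}
Suppose that $T_j\to\infty$, $\La_j\to\La^-$ and $g_{T_j}\La_j\to\La^+$. The sequence $(\La_j,T_j)$ is \emph{connecting} if, for all grids $y^\pm$ over $\La^\pm$ with
\[
c:=\min\bigl\{\Phi_{[-1,\infty)}(y^-),\ \Phi_{(-\infty,1]}(y^+)\bigr\}>0,
\]
there are grids $y_j$ over $\La_j$ such that
\[
y_j\to y^-,\qquad g_{T_j}y_j\to y^+,\qquad \liminf_{j\to\infty}\Phi_{[0,T_j]}(y_j)\ge c .
\]
It is a \emph{bridge} if $\La^-$ and $\La^+$ are split and there is a neighbourhood $\mathcal N$ of the identity in $\SL_d(\R)$ with the following property: along any subsequence, $(\gamma_j\La_j,T_j)$ is connecting whenever $\gamma_j$ and $g_{T_j}\gamma_jg_{-T_j}$ both converge to elements of $\mathcal N$.
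\end{defn}

In this situation the two limits are elements $b\in P^-$ and $b'\in P^+$ with the same block-diagonal part $z$. The matrices $g_t\gamma_jg_{-t}$ are bounded for $0\le t\le T_j$, and they tend to $z$ when $t$ and $T_j-t$ tend to infinity. Lemma~\ref{lem:split} applies to $b\La^-$ in forward time and to $b'\La^+$ in backward time.

\begin{prop}\label{prop:bridge}
There are lattices $\La_j$ and times $T_j,T_j'$ such that $(\La_j,T_j)$ and $(g_{T_j}\La_j,T_j')$ are both bridges. If $d=2$, the three limit lattices can be taken to be $\Z^2$.
\end{prop}

\begin{proof}[Proof for $d=2$]
For $j\ge3$, define $\lambda>1$ by $\lambda+\lambda^{-1}=j$, and put $\tau=\log\lambda$. The vectors $e_k=(1-\lambda^{-2})^{-1/2}(\lambda^{-k},\lambda^{k-1})$ satisfy $g_\tau e_k=e_{k-1}$ and $e_{-1}+e_1=je_0$. So $\La_j=\Z e_0+\Z e_1$ is fixed by $g_\tau$, and it tends to $\Z^2$. Take $T_j=T_j'=3\tau$. In the basis $(e_0,e_1)$, the coordinates of a grid at the times $k\tau$ have the form $(X_k,-X_{k-1})$ modulo $\Z^2$, where $X_{k+1}=jX_k-X_{k-1}$.

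Let $\gamma_j,b,b'$ be as above, with $\mathcal N$ so small that $z=g_\sigma$ with $|\sigma|\le1$. Write $y^-=b((u^-,s^-)+\Z^2)$ and $y^+=b'((u^+,s^+)+\Z^2)$. The grid $y^-$ has a point with $|u|=e^\sigma\|u^-\|$ and $|s|\le e^{-\sigma}/2$. Considering this point at the time $-\sigma-\frac12\log(2\|u^-\|)\ge-1$, we find $c\le\|u^-\|/2$. Similarly $c\le\|s^+\|/2$.

Put $X_{-1}=-s^-$. Starting from $X_0=u^-$ and making three successive corrections, of sizes $O(j^{-1})$, $O(j^{-2})$ and $O(j^{-3})$, we achieve
\[
(X_0,X_1,X_2,X_3)\equiv(u^-,\tfrac12,-s^+,u^+)+O(1/j)\pmod{\Z^4}.
\]
Let $y_j$ be the image of this grid under $\gamma_j$. At the times $0$, $\tau$, $2\tau$, $3\tau$ its orbit converges to
\[
y^-,\qquad g_\sigma\bigl((\tfrac12,-u^-)+\Z^2\bigr),\qquad g_\sigma\bigl((-s^+,\tfrac12)+\Z^2\bigr),\qquad y^+ .
\]
On the two middle grids $\Phi_\R$ equals $\|u^-\|/2$ and $\|s^+\|/2$. This gives the required bound within any fixed distance $t_0$ of the four times.

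Finally let $k\tau+t_0\le t\le(k+1)\tau-t_0$ with $0\le k\le2$. The vector $g_{t-k\tau}e_1$ has length $O(e^{-t_0})$, and its determinant with any point of $g_t\gamma_j^{-1}y_j$ is $\pm X_k$ modulo $1$. So every point of $g_ty_j$ has norm $\gg ce^{t_0}$, and $\Phi(g_ty_j)=1$ if $t_0$ is large.
\end{proof}

For $d\ge3$ we use the realization theorem of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, which extends a theorem of Roy \cite{Roy}. Let $\mathcal S$ be the list consisting of $n$ copies of $-1$ and $m$ copies of $r$. In our normalization of time, a \emph{template} is a continuous piecewise linear map $f:[0,\infty)\to\R^d$ such that
\begin{itemize}
\item $f_1\le\dots\le f_d$, the sum $f_1+\dots+f_d$ is zero, and all slopes lie in $[-1,r]$;
\item on any interval where $f_k<f_{k+1}$, the function $f_1+\dots+f_k$ is convex, and each of its slopes is a sum of $k$ entries of $\mathcal S$.
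\end{itemize}
The theorem provides, for every template $f$, a unimodular lattice $\Gamma$ whose successive minima satisfy $\log\lambda_i(g_{-t}\Gamma)=f_i(t)+O(1)$ for $t\ge0$ and $1\le i\le d$.

\begin{proof}[Proof for $d\ge3$]
\emph{Step 1: a closed template.} Start at $f(0)=0$. For some time, give the lowest $n$ components slope $-1$ and the other $m$ components slope $r$. Then proceed as follows.

If $n=1$, give $f_2$ slope $-1$ and all other components slope $r$, until $f_1=f_2$.

If $n\ge2$, we first arrange that $f_3=\dots=f_d$. This already holds for $n=2$. For $n\ge3$, let $f_1=f_2$ keep slope $-1$. Give $f_3=\dots=f_n$ the mean of the $n-2$ largest remaining entries of $\mathcal S$ as slope, and give the top $m$ components the mean of the others. The first mean is strictly larger, so the two groups meet. After that, for a short time, give $f_1=f_2$ slope $(r-1)/2$ and the other components slope $(1-r)/(d-2)$.

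In both cases the template conditions hold. We arrive, at a time $t$ with $f_1(t)>-t$, at a state $f_1=f_2<0<f_3=\dots=f_d$, and the last slope of $f_1+f_2$ is $r-1$.

Now carry out the same construction for the list $-\mathcal S$, with the roles of $m$ and $n$ exchanged. Rescale it so that the two final states agree, and traverse it backwards. The slope of $f_1+f_2$ is $r-1$ on both sides of the junction. After a further rescaling we obtain $f:[0,1]\to\R^d$, satisfying the template conditions, with $f(0)=f(1)=0$ and
\begin{gather*}
f_n(t)=-t\ \text{ near }0,\qquad f_m(t)=-r(1-t)\ \text{ near }1,\qquad f_1(t)\le-c_0\min(t,1-t),\\
f_1(t_*)>-\min\bigl(t_*,\,r(1-t_*)\bigr)
\end{gather*}
for some $c_0>0$ and some $t_*\in(0,1)$.

\emph{Step 2: the lattices.} Concatenate the maps $t\mapsto Tf(t/T)$ for $T=1,2,3,\dots$. Realize this template by $\Gamma$, and let $\La$ be the dual of $\Gamma$, so that $g_{-t}\Gamma$ is the dual of $g_t\La$. At the junction times, $g_t\La$ lies in a fixed compact set. Choose a sequence of triples of consecutive junctions along which the three lattices converge. This defines $\La_j$, $T_j$ and $T_j'$.

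The dual $\Gamma'$ of any of the three limits satisfies $\lambda_n(g_{-t}\Gamma')\ll e^{-t}$ for $t\ge0$. The vectors of $\Gamma'$ realizing this bound are bounded and their last $m$ coordinates tend to $0$, so $\Gamma'\cap(\R^n\times0)$ has rank $n$. Likewise $\lambda_m(g_t\Gamma')\ll e^{-rt}$ shows that $\Gamma'\cap(0\times\R^m)$ has rank $m$. Hence the limits are split. Each of the two sequences, say $(\La_j,T_j)$, has the following properties.
\begin{enumerate}
\item[(a)] For $0\le t\le T_j$, the dual of $g_t\La_j$ has a non-zero vector of length $\ll e^{-c_0\min(t,T_j-t)}$.
\item[(b)] No subsequence admits non-zero vectors $w_j$ in the dual of $\La_j$ such that $w_j$ and $g_{-T_j}w_j$ are both bounded.
\end{enumerate}
Indeed, vectors as in (b) would satisfy $|g_{-t}w_j|\ll\max(e^{-t},e^{-r(T_j-t)})$, which is impossible at $t=t_*T_j$. Both properties persist when $\La_j$ is replaced by $\gamma_j\La_j$. We make this replacement and keep the notation.

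\emph{Step 3: the connection.} Identify the tori over $\La_j$ and $g_{T_j}\La_j$ with the limit tori, by matrices tending to the identity. By Lemma~\ref{lem:split}, for $\eta>0$ the grids $y^\pm$ have arbitrarily small open neighbourhoods $V^\pm$ on which the respective one-sided infima exceed $c-\eta$. By (b) and Weyl's criterion, the image of Haar measure under $y\mapsto(y,g_{T_j}y)$ converges to the product of the two Haar measures. So the grids with $y\in V^-$ and $g_{T_j}y\in V^+$ form a set of measure at least $|V^-|\,|V^+|-o(1)$.

If $\Phi(g_ty)<1$ for some $t\in[k,k+1]$, then $g_ky$ has a point of bounded norm. Its pairing with a non-zero dual vector $w$ is therefore $O(|w|)$ modulo $1$, and this confines $y$ to a set of measure $O(|w|)$. By (a), the grids that are not $1$-safe on $[t_0,T_j-t_0]$ have measure $O(e^{-c_0t_0})$.

Fix $t_0$ so large that this is less than $|V^-|\,|V^+|/2$. For large $j$ we obtain $y\in V^-$, with $g_{T_j}y\in V^+$, which is $1$-safe on $[t_0,T_j-t_0]$. By continuity it is $(c-2\eta)$-safe on the two remaining intervals. A diagonal argument finishes the proof.
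\end{proof}

\begin{prop}\label{prop:join}
There is a compact set $K\subset X$ with the following property. For $0<c\le\ep\le\kappa$ and $\eta>0$, there are $T\ge1$ and a non-empty open set $O$, with $O\cup g_TO\subset K$, such that whenever $y$ and $y'$ are grids over the same $\La\in O$, both $\ep$-safe on $[-1,T+1]$, some grid $y''$ over $\La$ satisfies
\[
\dist(y'',y)<\eta,\qquad \dist(g_Ty'',g_Ty')<\eta,\qquad |\Phi_{[0,T]}(y'')-c|<\eta .
\]
\end{prop}

\begin{proof}
Let $\La^-,\La^0,\La^+$ be the three limits in Proposition~\ref{prop:bridge}, and let $K$ be a compact neighbourhood of $\{\La^-,\La^+\}$. Put $S_j=T_j+T_j'$. Let $O_j$ be the set of lattices $\gamma\La_j$ such that $g_t\gamma g_{-t}$ is at distance less than $1/j$ from the identity for $0\le t\le S_j$. Suppose that $(S_j,O_j)$ fails for every large $j$, with witnesses $y_j$ and $y_j'$. Along a subsequence, $y_j\to y^-$ and $g_{S_j}y_j'\to y^+$, where $y^-$ is $\ep$-safe on $[-1,\infty)$ and $y^+$ is $\ep$-safe on $(-\infty,1]$.

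By Lemma~\ref{lem:split}, $\Phi_\R$ is continuous on the connected torus $\R^d/\La^0$. It takes the value $0$, and by Lemma~\ref{lem:threshold} it takes a value at least $\kappa$. So $\Phi_\R(y^0)=c$ for some $y^0$ over $\La^0$. Connect $y^-$ to $y^0$ along the first bridge, and $y^0$ to $y^+$ along the second. The jump at time $T_j$ tends to $0$, so \eqref{eq:shadow} yields grids $y_j''$ with $y_j''\to y^-$, $g_{S_j}y_j''\to y^+$ and $\Phi_{[0,S_j]}(y_j'')\to c$. This is a contradiction.
\end{proof}

\section{The dimension of the level sets}

\begin{prop}\label{prop:lower}
Let $A$ be typical and $0<\ep\le\kappa$. There is a probability measure on $\Bad^\ep(A)$ that vanishes on every Borel set of Hausdorff dimension less than $h(\ep)$.
\end{prop}

\begin{proof}
Choose $\rho>0$ such that no lattice in $K$ has a non-zero vector of length at most $3\rho$. Let $\ep_k\uparrow\ep$ be continuity points of $H$ smaller than $\ep$, and let $\eta_k\downarrow0$, with $\eta_1$ small in terms of $\rho$ and $r$. Proposition~\ref{prop:join}, with both thresholds equal to $\ep_k$ and with $\eta=\eta_k$, gives $T_k$ and $O_k$. For fixed $k$, \eqref{eq:sub} and \eqref{eq:growth} imply
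\[
\log N_{\ep_k}(g_t\La_A,t'-t)\ge h(\ep)(t'-t)-o(t)\qquad(t\le t'\le3t,\ t\to\infty).
\]
Using \eqref{eq:visits}, we can therefore choose a non-decreasing sequence $k(i)\to\infty$ and times $t_i$ with $t_{i+1}/t_i\to1$, both convergences being slow enough for the following to hold. Put $t_i'=t_i+T_{k(i)}$ and $\ell_i=t_{i+1}-t_i'$.
\begin{itemize}
\item We have $g_{t_i}\La_A\in O_{k(i)}$, all $\ell_i$ are large, and $T_{k(i)}+T_{k(i+1)}=o(\ell_i)$.
\item The grids over $\La_A$ that are $\ep_{k(i+1)}$-safe on $[t_i-1,t'_{i+1}+1]$ have covering number at least $\exp((h(\ep)-o(1))\ell_i)$ for that time interval.
\end{itemize}

Consider these grids at time $t_i'$, when the lattice lies in $K$. Cover the torus by $O(1)$ cubes of side $\rho$. In each cube take a maximal family of them whose $u$-coordinates are $e^{-\ell_i}$-separated. Each member accounts for at most $\exp(O(T_{k(i)}+T_{k(i+1)}))$ boxes in the covering number. So one of the cubes gives a family $\mathcal Y_i$ with
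\[
\log\#\mathcal Y_i\ge(h(\ep)-o(1))(t_{i+1}-t_i).
\]

Fix $y_1\in\mathcal Y_1$ and choose $y_i\in\mathcal Y_i$ freely for $i\ge2$. Join $y_{i-1}$ to $y_i$ on $[t_i,t_i']$ by Proposition~\ref{prop:join}. The jumps at $t_i$ and $t_i'$ are smaller than $\eta_{k(i)}$, so \eqref{eq:shadow} produces a grid $y=y_1+(u,0)$ with $\liminf_{t\to\infty}\Phi(g_ty)\ge\ep$. By \eqref{eq:dani}, the point $x_1-u$ belongs to $\Bad^\ep(A)$ modulo $\Z^n$, where $x_1$ depends only on $y_1$.

Let $u$ and $\tilde u$ come from two sequences that differ at the index $i$. We claim that $|u-\tilde u|\ge\frac12e^{-t_{i+1}}$. By \eqref{eq:shadow}, the vector $e^{t_i'}(u-\tilde u,0)$ is congruent, modulo $g_{t_i'}\La_A$, to a vector $v$ with $|v|\le2\rho$ and $|\pi_+v|\ge\frac12e^{-\ell_i}$. If the claim failed, these two vectors would differ by a non-zero lattice vector of length at most $3\rho$, which is impossible.

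Now choose the $y_i$ independently and uniformly. By the claim, the probability that $u$ lies in a given set of diameter less than $\frac12e^{-t_{i+1}}$ is at most
\[
\prod_{2\le l\le i}(\#\mathcal Y_l)^{-1}\le\exp\bigl(-(h(\ep)-o(1))\,t_{i+1}\bigr).
\]
Since $t_{i+1}/t_i\to1$, the mass distribution principle gives the result.
\end{proof}

\begin{prop}\label{prop:strict}
The functions $H$ and $h$ are strictly decreasing on $(0,\kappa]$.
\end{prop}

\begin{proof}
It suffices to treat $H$. Let $\ep<\ep'\le\kappa$, and put $c=(\ep+\ep')/2$ and $\delta=(\ep'-\ep)/8$. Apply Proposition~\ref{prop:join} to $c$, $\ep'$ and a small $\eta$, and let $S_0$ be a large constant. By the ergodic theorem there is $\theta>0$ such that, for almost every $\La$ and all large $S$, the interval $[S_0,S-S_0]$ contains $k\ge\theta S$ intervals $J_i=[t_i,t_i+T]$, at mutual distances at least $1$, with $g_{t_i}\La\in O$.

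Let $y$ be a grid over $\La$ that is $\ep'$-safe on $[0,S]$. Join $y$ to itself on $J_i$, and let $\omega_i$ be the corresponding vector in \eqref{eq:homoclinic}. It is the projection of a vector of $g_{t_i}\La\in K$ of bounded length. So, as $y$ varies, it takes at most $R$ values, with $R$ independent of $i$ and $S$. For $I\subset\{1,\dots,k\}$ put
\[
y_I=y+\sum_{i\in I}g_{-t_i}\omega_i .
\]
By \eqref{eq:homoclinic}, the orbit of $y_I$ is within $O(\eta)$ of the inserted orbit on $J_i$ for $i\in I$, and within $O(\eta)$ of the orbit of $y$ elsewhere. The implied constants depend only on $r$. If $\eta$ is small enough, $y_I$ is thus $\ep$-safe on $[0,S]$, and
\[
\Phi_{J_i}(y_I)<c+\delta\quad(i\in I),\qquad \Phi_{J_i}(y_I)>\ep'-\delta=c+3\delta\quad(i\notin I).
\]

By \eqref{eq:samebox} and the choice of $S_0$, a translate of $D_S$ can contain grids of the form $y_I$ for only one set $I$. Take a minimal cover of the $\ep$-safe grids. The boxes belonging to $I$, translated by at most $R^{\#I}$ vectors, cover all the $\ep'$-safe grids. Hence
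\[
N_\ep(\La,S)\ge N_{\ep'}(\La,S)\sum_IR^{-\#I}=N_{\ep'}(\La,S)\,(1+1/R)^k ,
\]
and $H(\ep)\ge H(\ep')+\theta\log(1+1/R)$.
\end{proof}

\section{Positive dimension at the threshold}

In this section we prove the following statement.

\begin{thm}\label{thm:positive}
We have $h(\kappa)>0$.
\end{thm}

We argue by contradiction, and assume throughout the section that $h(\kappa)=0$. Thus $H(\ep)$ is as small as we wish when $\ep<\kappa$ is close to $\kappa$.

Exchanging $u$ with $s$ and reversing time replaces $(m,n,\Phi,\kappa)$ by $(n,m,\Phi^r,\kappa^r)$, multiplies time by $r$, and divides entropies by $r$. So the assumption is symmetric, and the two lemmas below also hold with time reversed.

\subsection{Critical orbits avoid the boundary}

We need a source of randomness. For $d\ge3$ it is the group $M=\SL_n(\R)\times\SL_m(\R)$, which commutes with $g_t$ and preserves $\mu$. We write its elements as $z=(z_1,z_2)$. For $d=2$ this group is trivial, and we use continued fractions instead, as follows.

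For $\alpha=[0;a_1,a_2,\dots]$ and $\beta\in[0,1)$, let $\La(\alpha,\beta)$ be the lattice with basis
\[
e_{-1}=\Bigl(\frac{-1}{1+\alpha\beta},\beta\Bigr),\qquad e_0=\Bigl(\frac{\alpha}{1+\alpha\beta},1\Bigr).
\]
For fixed $\beta$ these lattices lie on a bounded piece of one $U^+$-orbit. Put $e_{i+1}=a_{i+1}e_i+e_{i-1}$ and write $e_i=((-1)^i\theta_i,q_i)$. Then $\theta_i$ decreases and $0<\theta_i\le1/q_{i+1}$. By the classical coding of the geodesic flow, almost every lattice in a given compact set has the form $g_\sigma\La(\alpha,\beta)$ with $\sigma$ bounded, up to the reflection $u\mapsto-u$, and in these coordinates $\mu$ is bounded by a multiple of $d\sigma\,d\alpha\,d\beta$.

Let $y$ be a grid over $\La(\alpha,\beta)$. The numbers
\begin{equation}\label{eq:Y}
Y_i=\det(v,e_i)=uq_i-(-1)^is\theta_i\in\R/\Z
\end{equation}
do not depend on the point $v=(u,s)\in y$, and they satisfy $Y_{i+1}=a_{i+1}Y_i+Y_{i-1}$. Put $\delta=\kappa/4$. We use two facts.

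\smallskip
(F1) \emph{If $\|Y_i\|<2\delta$ and $a_{i+1}>1/\delta$, then $y$ has a point with $F\le3\delta$ and $|s|\le q_{i+1}$.}

Indeed, take the representatives of $Y_i$ and $Y_{i+1}$ in $[-\frac12,\frac12]$. One of the points $\pm(Y_{i+1}e_i-Y_ie_{i+1})$ belongs to $y$, and it has $|u|\le\theta_i$ and $|s|\le3\delta q_{i+1}$.

\smallskip
(F2) \emph{There is a finite set of words in the positive integers such that, for every pair $(Y_{i-1},Y_i)\in(\R/\Z)^2$, using one of these words as the next partial quotients leads to an index $l\ge i$ with $\|Y_l\|<\delta$ and $a_{l+1}>1/\delta$.}

The condition is open, so by compactness it suffices to find one word for each pair. The last letter can be chosen freely. If the pair is not rational, then after at most one step $Y_i$ is irrational, and its multiples are dense. If the pair has finite order $N$, then the invertible maps $(Y,Y')\mapsto(Y',aY'+Y)$ modulo $N$ generate a finite semigroup, hence a group. This group contains the elementary matrices, so we can reach $Y_l=0$.

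\smallskip
Recall also that a given word has conditional Lebesgue measure bounded below, uniformly in the preceding partial quotients.

\begin{lem}\label{lem:far}
For almost every $\La\in X$ and every compact set $C\subset U^+$, there is $t_0$ such that every grid $y$ over a lattice in $C\La$ which is $\kappa$-safe on $\R$ satisfies
\[
\Phi(g_{-t}y)\ge\kappa+e^{-t/2}\qquad(t\ge t_0).
\]
\end{lem}

\begin{proof}
We may fix $C$. Suppose that the inequality fails for a large $t$, and let $k=\lceil t\rceil$. Since $F\ge\kappa$ on $y$, the grid $g_{-k}y$ has a point $v=(u,s)$ with
\begin{equation}\label{eq:tight}
|u|\asymp1,\qquad|s|\asymp1,\qquad F(v)=\kappa+O(e^{-k/2}).
\end{equation}
Note that $g_{-k}\psi g_k=1+O(e^{-(1+r)k})$ for $\psi\in C$.

\emph{The case $d\ge3$.} Choose $\ep<\kappa$ with $(1+1/r)H(\ep)<1/4$. Let $M_0$ be a small neighbourhood of the identity in $M$, depending only on $\ep$. If $y=\psi zy_0$ is $\kappa$-safe on $\R$, with $\psi\in C$ and $z\in M_0$, then $y_0$ is $\ep$-safe on $(-\infty,-t_1]$, where $t_1$ depends only on $C$ and $\ep$.

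Fix $\La$ satisfying \eqref{eq:windows} and $\log\nu(g_t\La)=o(|t|)$. Apply \eqref{eq:windows} to the interval $[-k-k/r,-t_1]$. At time $-k$ the boxes of the cover have diameter $O(e^{-k})$. So there is a set $E_k$ of $O(e^{k/4})$ points, independent of $\psi$ and $z$, such that all points of bounded norm of all the grids $g_{-k}y_0$, with $y_0$ as above and over $\La$, lie within $O(e^{-k})$ of $E_k$.

If \eqref{eq:tight} occurs over $Cz\La$, then $F(zv_0)=\kappa+O(e^{-k/2})$ for some $v_0=(u_0,s_0)\in E_k$ with $|u_0|\asymp|s_0|\asymp1$. For $z$ uniformly distributed in $M_0$, the vector $z_1u_0$ has a bounded density if $n\ge2$, and $z_2s_0$ has a bounded density if $m\ge2$. So each $v_0$ excludes a set of $z$ of measure $O(e^{-k/2})$. By the Borel--Cantelli lemma, the conclusion holds for $z\La$ for almost every $z\in M_0$. Fubini's theorem and the invariance of $\mu$ complete this case.

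\emph{The case $d=2$.} Let $e$ be a shortest non-zero vector of the lattice of $g_{-k}y$. Adding a multiple of $e$ to the point in \eqref{eq:tight}, we find a point of bounded norm with one coordinate at most $|e|$. Hence $|e|\gg\kappa$. So $g_{-k}\La$ lies in a fixed compact set, and we may write it as $g_\sigma\La(\alpha,\beta)$ with $\sigma$ bounded, up to reflection. Removing $g_\sigma$ and the factor $g_{-k}\psi g_k$, we obtain a grid over $\La(\alpha,\beta)$ such that
\begin{equation}\label{eq:event}
\text{it has a point satisfying \eqref{eq:tight}, and $F\ge\kappa-o(1)$ at its points with $|s|\le e^{k/4}$.}
\end{equation}
In particular, this grid is $(\kappa-o(1))$-safe on $(-\infty,0]$.

Fix $\beta$ and a real number $u^*$. We first estimate the measure of the set of $\alpha$ for which \eqref{eq:event} holds with $u=u^*+O(e^{-k/2})$. Let $J=\lfloor c_1k\rfloor$ with a small absolute constant $c_1>0$. Since $\int_0^1q_{J+1}^{1/2}\,d\alpha\le e^{O(J)}$, we have $q_{J+1}\le e^{k/4}$ outside an exponentially small set of $\alpha$. The sequence $u^*q_i$ obeys the same recurrence as $Y_i$, and its initial values do not depend on $\alpha$. By (F2), outside another exponentially small set there is $i\in[J/2,J]$ with $\|u^*q_i\|<\delta$ and $a_{i+1}>1/\delta$. For this $i$, \eqref{eq:Y} gives $Y_i=u^*q_i+o(1)$, and (F1) contradicts \eqref{eq:event}. So the measure in question is $O(e^{-c_2k})$, where $c_2>0$ depends only on $\kappa$.

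Choose $\ep<\kappa$ with $2H(\ep)<c_2/2$, and a large constant $t_1$. Let $B_k$ be the set of $(\alpha,\beta)$ such that some grid over $\La(\alpha,\beta)$ satisfies \eqref{eq:event}, and
\begin{equation}\label{eq:few}
N_\ep(g_{-k}\La(\alpha,\beta),\,k-t_1)\le e^{c_2k/2}.
\end{equation}
Changing $\alpha$ amounts to applying a bounded element of $U^+$. This preserves $s$-coordinates, and changes $\Phi$ by less than $(\kappa-\ep)/2$ before time $-t_1$. Hence, if \eqref{eq:few} holds for a single $\alpha$, then the numbers $s$ occurring in \eqref{eq:tight}, for this $\beta$ and all $\alpha$, lie in $O(e^{c_2k/2})$ intervals of length $e^{-k}$. As $|u|=\kappa/|s|+O(e^{-k/2})$, each interval gives two values of $u^*$. So $B_k$ has measure $O(e^{-c_2k/2})$.

By the invariance of $\mu$ and the Borel--Cantelli lemma, for almost every $\La$ the lattice $g_{-k}\La$ corresponds to a point of $B_k$ for only finitely many $k$. On the other hand, \eqref{eq:windows} with $T=2k+O(1)$ shows that \eqref{eq:few} holds for all large $k$. The lemma follows.
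\end{proof}

From now on, $(\La_j,T_j)$ is the first bridge of Proposition~\ref{prop:bridge}, and $\La^\pm$ are its limits. The conclusion of Lemma~\ref{lem:far} is invariant under $U^+$. It therefore holds for $\La=b\La^-$, for almost every $b\in P^-$.

\begin{lem}\label{lem:near}
For almost every $b\in P^-$, every grid $y$ over $b\La^-$ which is $\kappa$-safe on $\R$, and every $t_0$, there is a non-zero $\xi\in\R^n\times0$ such that $\Phi_{[-t_0,\infty)}(y+\sigma\xi)>\kappa$ for all sufficiently small $\sigma>0$.
\end{lem}

\begin{proof}
Call two points $(u,s)$ and $(u',s')$ of $y$ \emph{opposite} if $F=\kappa$ at both and if, for some coordinate $i$, we have $u_i=|u|$ and $u_i'=-|u'|$. Then
\begin{equation}\label{eq:opposite}
\kappa|s|^{-1/r}+\kappa|s'|^{-1/r}=u_i-u_i' .
\end{equation}
If $y$ has no opposite points, there is $\xi\in\{\pm1\}^n\times0$ such that a small translation in the direction $\xi$ increases $|u|$ at every point where $F=\kappa$. By Lemma~\ref{lem:split}, only finitely many points matter for $\Phi_{[-t_0,\infty)}$ near $y$, so this $\xi$ is as required. It remains to exclude opposite points for almost every $b$.

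\emph{The case $d\ge3$.} For $\ep<\kappa$, let $\Sigma(\La)$ be the set of $s$-coordinates of the points of all grids $y$ over $\La$ with $\liminf_{t\to-\infty}\Phi(g_ty)>\ep$. By \eqref{eq:windows}, $\dim_H\Sigma(\La)\le H(\ep)/r$ for almost every $\La$. The set $\Sigma(\La)$ does not change along $U^+$-orbits, so the bound holds for $\La=b\La^-$ for almost every $b$.

Fix such a $b$ and a small neighbourhood $M_0$ of the identity in $M$, depending only on $\ep$. Opposite points over $zb\La^-$, with $z\in M_0$, give $s\in\Sigma(b\La^-)$ and $(\lambda_+,\lambda_-)\in b\La^-$ such that $\lambda_+\ne0$ and
\begin{equation}\label{eq:z}
\kappa|z_2s|^{-1/r}+\kappa|z_2(s-\lambda_-)|^{-1/r}=(z_1\lambda_+)_i .
\end{equation}
Fix the lattice vector and the index $i$, and let $s$ range over a compact set avoiding $0$ and $\lambda_-$. We claim that, uniformly in $s$, the set of $z\in M_0$ satisfying \eqref{eq:z} up to an error $\rho$ has measure $O(\rho^\theta)$, where $\theta>0$ depends only on $m$ and $n$.

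If $n\ge2$, this holds with $\theta=1$, because $z_1\lambda_+$ has a bounded density. If $n=1$, then $1/r=m\ge2$. Fix the coordinates at which the two norms are attained, and their signs. After clearing denominators, \eqref{eq:z} becomes a polynomial equation of degree $2m$ in $z_2$. It does not hold identically on $\SL_m(\R)$, since the two chosen coordinates can be made simultaneously large while $\lambda_+\ne0$. These polynomials form a compact family, so the claim follows from the Remez inequality \cite{BG}, applied in rational coordinates on $\SL_m(\R)$.

Now take $\ep$ with $H(\ep)/r<\theta$. Cover $\Sigma(b\La^-)$ by balls of radii $\rho_l$ with $\sum\rho_l^\theta$ arbitrarily small. We see that, for almost every $z\in M_0$, equation \eqref{eq:z} has no solution $s\in\Sigma(b\La^-)$ in the compact set. A countable union and Fubini's theorem finish this case.

\emph{The case $d=2$.} Here $\La^-=\Z^2$. The existence of opposite points is invariant under the flow and under changes of sign, so we may assume that $b(u,s)=(u,s+\alpha u)$ with $0<\alpha<1$. Then \eqref{eq:opposite} reads $\kappa/|s|+\kappa/|s-q-p\alpha|=p$, with integers $q$ and $p>0$. So $s=x(\alpha)$ for one of countably many algebraic functions $x$. It suffices to treat one such function, on an interval where it is Lipschitz.

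Exchanging the two coordinates, we obtain a grid over $\La(\alpha,0)$ on which $F\ge\kappa$, and which has a point with first coordinate $x(\alpha)$. By \eqref{eq:Y}, $Y_i=x(\alpha)q_i+o(1)$. A continued fraction cylinder of depth $i$ has length at most $q_i^{-2}$, so $x(\alpha)q_{i-1}$ and $x(\alpha)q_i$ vary by $O(1/q_i)$ on it. By (F2), a fixed proportion of every deep cylinder consists of numbers $\alpha$ with $\|x(\alpha)q_l\|<3\delta/2$ and $a_{l+1}>1/\delta$ for some $l\ge i$. So this happens for infinitely many $l$, for almost every $\alpha$. For these $\alpha$, (F1) contradicts $F\ge\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

\emph{Step 1: good excursions.} Choose compact sets $G^\pm\subset P^\pm$, of nearly full measure in small neighbourhoods of the identity, such that Lemmas~\ref{lem:far} and~\ref{lem:near} hold on $G^-\La^-$ and their time reversals hold on $G^+\La^+$. We may use one value $t_0\ge1$ throughout, with $C$ the unit ball of $U^+$ or of $U^-$.

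For $b\in P^-$ and $\psi\in U^+$ in smaller fixed neighbourhoods of the identity, put $\gamma=b\,g_{-T_j}\psi g_{T_j}$. For large $j$ we can write
\[
\gamma\La_j=\psi^+b^-\La^-,\qquad g_{T_j}\gamma\La_j=\psi^-b^+\La^+\qquad(\psi^\pm\in U^\pm,\ b^\pm\in P^\pm).
\]
As $j\to\infty$, we have $\psi^\pm\to1$, $b^-\to b$ and $b^+\to z\psi$, where $z$ is the block-diagonal part of $b$. The convergence is in $C^1$ as functions of $(b,\psi)$, and the last two limit maps are submersions. Hence, for large $j$, the set $O_j$ of those $\gamma\La_j$ for which $b^-\in G^-$ and $b^+\in G^+$ has positive measure. Every grid $y$ over a lattice in $O_j$ which is $\kappa$-safe on $\R$ satisfies
\begin{equation}\label{eq:slack}
\Phi(g_{-t}y)-\kappa\ge e^{-t/2},\qquad\Phi(g_{T_j+t}y)-\kappa\gg e^{-rt/2}\qquad(t\ge t_0).
\end{equation}

\emph{Step 2: two modifications without loss.} Fix a small $\zeta>0$. We claim that there are a large $j$ and $\sigma>0$ with the following property. For every grid $y$ over a lattice in $O_j$ which is $\kappa$-safe on $\R$, there are two vectors $\omega\in\R^n\times0$, at distance at least $\sigma$ from each other, which satisfy
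\begin{equation}\label{eq:modif}
\begin{gathered}
|\omega|\le\zeta,\qquad\dist(g_t(y+\omega),g_ty)\le\zeta e^{-r(t-T_j)}\quad(t\ge T_j),\\
\Phi_{[-t_0,T_j+t_0]}(y+\omega)\ge\kappa+\sigma .
\end{gathered}
\end{equation}

Otherwise, take a counterexample $y_j$ for each large $j$, with $\sigma=1/j$. Along a subsequence the parameters $(b,\psi)$ converge, $y_j\to y^-$ and $g_{T_j}y_j\to y^+$. The grids $y^\pm$ are $\kappa$-safe on $\R$ and lie over $G^\pm\La^\pm$. By Lemma~\ref{lem:near} and its time reversal, there are $\xi^-\in\R^n\times0$ and $\xi^+\in0\times\R^m$, of length less than $\zeta/2$, such that
\[
\Phi_{[-t_0,\infty)}(y^-+\xi^-)>\kappa,\qquad\Phi_{(-\infty,t_0]}(y^++\xi^+)>\kappa .
\]
There are at least two choices for $\xi^-$.

The bridge gives grids $y_j'$ with $y_j'\to y^-+\xi^-$ and $g_{T_j}y_j'\to y^++\xi^+$, and with
\[
\liminf_{j\to\infty}\Phi_{[-t_0,T_j+t_0]}(y_j')>\kappa .
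\]
Write $y_j'=y_j+\xi_j$ and $g_{T_j}y_j'=g_{T_j}y_j+\xi_j'$, with $\xi_j\to\xi^-$ and $\xi_j'\to\xi^+$. Let $\omega_j$ be the vector in \eqref{eq:homoclinic}. Then $\omega_j\to\xi^-$. Since $\pi_-\xi_j\to0$ and $\pi_+\xi_j'\to0$, the orbits of $y_j+\omega_j$ and $y_j'$ are at distance $o(1)$ on $[-t_0,T_j+t_0]$. So, for large $j$, the two choices of $\xi^-$ give two vectors as required, with a fixed $\sigma>0$. This contradiction proves the claim.

\emph{Step 3: positive entropy.} Fix such $j$ and $\sigma$, write $T=T_j$, and let $\ell$ be large. For almost every $\La$ there are times $0<t_1<t_2<\cdots$ with
\[
g_{t_i}\La\in O_j,\qquad t_{i+1}-t_i\ge T+\ell,\qquad t_i=O(i).
\]
By Lemma~\ref{lem:threshold}, some grid $y$ over $\La$ is $\kappa$-safe on $\R$. For each $i\le k$, choose one of the two vectors $\omega_i$ attached to $g_{t_i}y$, and put $\tilde y=y+\sum_{i\le k}g_{-t_i}\omega_i$. We check that $\tilde y$ is $\kappa$-safe on $\R$.

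If $t\in[t_i-t_0,t_i+T+t_0]$ with $i\le k$, then the terms with index other than $i$ move the grid by $O(e^{-\min(1,r)(\ell-t_0)})$. For large $\ell$ this is absorbed by the margin $\sigma$ in \eqref{eq:modif}.

For any other $t$, let $a$ be the distance from $t$ to the next of the $k$ intervals $[t_i,t_i+T]$, and let $a'$ be the distance to the previous one; either may be infinite. By \eqref{eq:modif} and \eqref{eq:slack},
\[
\dist(g_t\tilde y,g_ty)\ll\zeta\,(e^{-a}+e^{-ra'}),\qquad\Phi(g_ty)-\kappa\gg e^{-a/2}+e^{-ra'/2},
\]
with implied constants depending only on $m$ and $n$. By \eqref{eq:lip} we get $\Phi(g_t\tilde y)\ge\kappa$, provided that $\zeta$ was chosen small enough.

We have produced $2^k$ grids that are $\kappa$-safe on $\R$. We may assume that $\zeta$ is much smaller than the shortest vectors of the lattices in all the sets $O_j$. Then two of these grids which differ in the $i$-th choice are at distance at least $\sigma/2$ at time $t_i$. By \eqref{eq:samebox}, we obtain $N_\kappa(\La,t_k)\gg2^k$. Hence $h(\kappa)\ge H(\kappa)>0$, contrary to our assumption. \qed

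\section{Proof of Theorem~\ref{thm:main}}

Let $A$ be typical and $0<\ep\le\kappa$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower} give
\[
\dim_H\Bad^\ep(A)=\dim_P\Bad^\ep(A)=h(\ep).
\]
The function $h$ is strictly decreasing by Proposition~\ref{prop:strict}, so it is smaller than $n$. It is positive by Theorem~\ref{thm:positive}.

For $\ep'>\ep$, the set $\Bad^{\ep'}(A)$ has dimension $h(\ep')<h(\ep)$ if $\ep'\le\kappa$, and it is empty if $\ep'>\kappa$, by Lemma~\ref{lem:threshold}. In both cases it is a null set for the measure of Proposition~\ref{prop:lower}. That measure is therefore carried by $\{x:L(A,x)=\ep\}$, and this set has Hausdorff dimension $h(\ep)$. This proves (ii).

In particular every value in $(0,\kappa]$ is attained. The value $0$ is attained at $x=0$, and no value exceeds $\kappa$. This proves (i). \qed

\end{document}
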